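\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\EX}{\mathcal{E}_X}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\title{Invariant Reduction for Partial Differential Equations: Independence and Completeness of Constants of Invariant Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an evolution system with a local symmetry $X$, each $X$-invariant conservation law is known to yield a constant of motion for the $X$-invariant solutions. We determine how many of these constants are independent, and give a sharp condition on orders that guarantees independence. We then construct constants of invariant motion without conservation laws, from symmetries that commute with $X$. For a class of semilinear systems with any number of components, finitely many such symmetries yield a complete set of constants, and hence every invariant solution, in terms of theta functions and one quadrature. No Lax pair or Hamiltonian structure is assumed. Several examples are discussed.
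\end{abstract}

\section{Introduction}

Symmetry-invariant solutions are a main source of explicit information about nonlinear partial differential equations (PDE). They include travelling waves and self-similar solutions. When higher symmetries are used, they also include the multi-soliton and finite-gap solutions of the classical integrable models~\cite{Olver,VinKr,Nov}.

For an $m$-component evolution system $u_t=f$ and its symmetry $X=E_\varphi$ of order $k$, the invariant solutions satisfy
\[
u_t=f,\qquad \varphi=0 .
\]
If the second equation can be solved for the $k$-th derivative, they depend on $N=mk$ parameters. Integrating this system amounts to finding a \emph{complete set} of $N$ independent constants of $X$-invariant motion, that is, of functions constant on each invariant solution.

Druzhkov and Cheviakov~\cite{DC1} proved that every $X$-invariant conservation law gives such a constant, and showed how to compute it. Their theorem leaves two difficulties. The constants may be trivial or dependent, which has to be examined case by case. They may also be too few. The Burgers equation, for instance, has a single conservation law, however large $k$ is.

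\medskip\noindent\textbf{The Main Idea.} Both difficulties are governed by the linearization $L$ of $\varphi$ along an invariant solution. The differential of a constant from~\cite{DC1} can be read off from $L$ and the cosymmetry of the conservation law. Further, among $N+1$ symmetries commuting with $X$, some linear combination must vanish on the solution. Its linearization $M$ then commutes with $L$. The spectral curve of the pair $L,M$ consists of constants of motion, and the solution can be recovered from this curve because $u_x$ and $u_t$ lie in $\ker L$.

\medskip\noindent\textbf{The Principal Result} (see Theorems~\ref{T1}--\ref{T3}). The number of independent constants given by invariant conservation laws equals the dimension of the span of their cosymmetries on an invariant solution. If the coefficient of the highest derivative in $\varphi$ has order at most $k-2$, cosymmetries of distinct orders at most $k-2$ always give independent constants. Next, let
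\[
u_t=a\,u_{nx}+F(u,u_x,\dots,u_{(n-1)x}),\qquad n\geqslant2,
\]
where $a$ is a constant diagonal matrix with distinct nonzero entries and the derivatives $\partial F^i/\partial u^i_{(n-1)x}$ are constant. Let $X$ be autonomous, of order $k\geqslant n$, with invertible leading coefficient. Suppose it commutes with $mk+1$ autonomous symmetries of distinct orders that are nonresonant with it; for $m=1$ this means that their orders are prime to $k$. Then \emph{every} $X$-invariant solution, and a complete set of constants of $X$-invariant motion, are expressed through theta functions and one quadrature. Moreover, $u_x$ and $u_t$ extend meromorphically to $\mathbb{C}^2$.

\bigskip

The theorem of~\cite{DC1} extends reduction methods for point symmetries, such as that of~\cite{AG}. It has since been carried over to more independent variables and to presymplectic and Poisson structures~\cite{DC2,D3}, with integrability of the reduced systems established in examples. The closest general result is in~\cite{DC4}. It describes, without Lax pairs, the solutions on a special level set of the constants, assuming a scaling symmetry and enough symmetries and conservation laws that are independent on that set. Here independence is proved, and the complete integration covers all invariant solutions and uses no conservation laws.

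Our tools are classical. The operator identities and the formal diagonalization come from the symmetry approach to integrability~\cite{IS,MSY}. Linearized equations were used to seek Lax pairs in~\cite{HKP}. Commuting operators and Baker--Akhiezer functions go back to Burchnall and Chaundy~\cite{BC} and Krichever~\cite{Kr}; for singular curves and meromorphic continuation, see~\cite{SW}. Finite-gap integration~\cite{Nov,Kr,Dub} starts from a known Lax pair of the PDE. What is new here, to our knowledge, is that finitely many symmetries alone force the invariant solutions to be finite-gap. This matters because systems with higher symmetries have been classified only in special classes (see, e.g.,~\cite{MSY,MNW}).

Section~\ref{S2} contains the constructions and proofs, with the Burgers equation as a running example. Section~\ref{S3} gives further examples, including an obstruction to the existence of higher symmetries. Section~\ref{S4} discusses the scope of the results.

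\section{From symmetries to constants of invariant motion}\label{S2}

Consider a system of $m$ evolution equations
\begin{equation}\label{evo}
u_t=f(t,x,u,u_1,\dots,u_n),
\end{equation}
where $u=u_0=(u^1,\dots,u^m)^T$ and $u_j$ is its $j$-th $x$-derivative. All functions are holomorphic on connected domains; real-analytic systems are included by complexification. We write $D$ and $D_t$ for the total derivatives restricted to~\eqref{evo}.

The \emph{order} of a nonzero function is the largest $j$ such that it depends on $u_j$. Functions of $t,x$ alone have order $-1$. The \emph{linearization} of $\varphi$ is the operator $l_\varphi=\sum_j(\partial\varphi/\partial u_j)D^j$, and its leading coefficient is the \emph{symbol} of $\varphi$.

\subsection{Linearization on invariant solutions}

An evolutionary field $X=E_\varphi$ is a symmetry if $D_t\varphi=l_f(\varphi)$. It commutes with $Y=E_{\tilde\varphi}$ if $l_\varphi(\tilde\varphi)=l_{\tilde\varphi}(\varphi)$. Linearizing these conditions by the rule $l_{E_\varphi(\chi)}=E_\varphi(l_\chi)+l_\chi l_\varphi$, one obtains
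\begin{equation}\label{ids}
D_t(l_\varphi)-[l_f,l_\varphi]=X(l_f),\qquad [l_\varphi,l_{\tilde\varphi}]=X(l_{\tilde\varphi})-Y(l_\varphi).
\end{equation}

\begin{definition}
A symmetry $X=E_\varphi$ is \emph{normal of order $k\geqslant1$} if $\varphi=\sigma u_k+\varphi'$, where $\sigma$ and $\varphi'$ have order less than $k$ and the matrix $\sigma$ is invertible.
\end{definition}

Let $X$ be normal and put $N=mk$. The system $u_t=f$, $\varphi=0$, with its differential consequences, is a manifold $\EX$ with coordinates $t,x,u_0,\dots,u_{k-1}$. The commuting fields $D,D_t$ are tangent to it, so a unique local invariant solution passes through each of its points.

Fix such a solution near $(x,t)=(0,0)$, and denote by $A$ and $L$ the operators $l_f$ and $l_\varphi$ evaluated on it. Since $X$ vanishes there, \eqref{ids} gives $[\partial_t-A,L]=0$. Hence for every $\lambda\in\mathbb{C}$ the linear system
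\begin{equation}\label{lin}
L\chi=\lambda\chi,\qquad \chi_t=A\chi
\end{equation}
is compatible. It is a Pfaffian system, polynomial in $\lambda$, for the column $[\chi]=(\chi,D\chi,\dots,D^{k-1}\chi)\in\mathbb{C}^N$. Its solution space $V_\lambda$ is therefore identified with $\mathbb{C}^N$ by evaluating $[\chi]$ at any one point. In particular,
\begin{equation}\label{Phi}
\chi=\Phi(x,t,\lambda)\,[\chi](0,0),
\end{equation}
where the $m\times N$ matrix $\Phi$ is entire in $\lambda$.

If a symmetry $Y=E_{\tilde\varphi}$ commutes with $X$, then $\tilde\varphi$, evaluated on the solution, belongs to $V_0$. The column $[\tilde\varphi]$ lists the components of the field $Y|_{\EX}$. If it vanishes at one point, then $Y$ vanishes on the whole solution, and \eqref{ids} applies to $Y$ as it did to $X$. This proves the following.

\begin{lemma}\label{L1}
Let a symmetry $Y=E_{\tilde\varphi}$ commute with $X$ and vanish at one point of an invariant solution. Then it vanishes on that solution, and there $M=l_{\tilde\varphi}$ commutes with $L$ and $\partial_t-A$. Thus $M$ acts on each $V_\lambda$.
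\end{lemma}

We write $[M\chi]=W(x,t,\lambda)[\chi]$ for $\chi\in V_\lambda$. The matrix $W$ is polynomial in $\lambda$. It is found by eliminating $D^k\chi,D^{k+1}\chi,\dots$ by means of $L\chi=\lambda\chi$.

\subsection{Independence of reduced conservation laws}

Let $\psi$ be the cosymmetry (a row vector) of an $X$-invariant conservation law. By~\cite[Section 2.7]{DC1}, its constant of motion $\vartheta$ is the restriction to $\EX$ of a function $\hat\vartheta$ with $D\hat\vartheta=\psi\varphi$. Linearizing this identity and restricting it to $\EX$, we get
\begin{equation}\label{dtheta}
D\circ l_{\hat\vartheta}=\psi L .
\end{equation}
So on $\EX$ the operator $l_{\hat\vartheta}$ has order less than $k$, and its coefficients are the derivatives $\partial\vartheta/\partial u_j$. Comparing leading coefficients gives
\begin{equation}\label{top}
\partial\vartheta/\partial u_{k-1}=\psi\sigma .
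\end{equation}

Suppose $\psi$ vanishes on an invariant solution. Then $l_{\hat\vartheta}=0$ there by~\eqref{dtheta}, and since $D\vartheta=D_t\vartheta=0$, also $d\vartheta=0$. Conversely, suppose $d\vartheta$ vanishes at a point. The flows of $D$ and $D_t$ preserve $d\vartheta$, so it vanishes on the solution through that point, and so does $\psi$ by~\eqref{top}. Hence, for several conservation laws, the differentials $d\vartheta_\nu$ at a point satisfy exactly the same linear relations as the functions $\psi_\nu$ on the corresponding solution.

Now suppose that $\sigma$ has order at most $k-2$, and that nonzero cosymmetries $\psi_1,\dots,\psi_\ell$ have orders $s_1<\dots<s_\ell\leqslant k-2$. Replace the coordinates $u_{k-1}$ by $y=\sigma u_{k-1}$. By~\eqref{top}, locally
\[
\vartheta_\nu=\psi_\nu y+\beta_\nu ,
\]
with $\psi_\nu$ and $\beta_\nu$ independent of $y$. For each $\nu$ with $s_\nu\geqslant0$, choose a coordinate $u^i_{s_\nu}$ on which $\psi_\nu$ depends. If $s_1=-1$, choose for $\nu=1$ a coordinate $y^i$ whose coefficient in $\psi_1y$ is nonzero.

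The Jacobian determinant of $\vartheta_1,\dots,\vartheta_\ell$ in these coordinates is a polynomial in $y$. Its homogeneous part of highest possible degree is the Jacobian determinant of $\psi_1y,\dots,\psi_\ell y$. The latter Jacobian matrix is triangular, because $\psi_\nu y$ does not depend on $u_j$ for $j>s_\nu$. Its diagonal entries are nonzero functions. We have thus proved the following.

\begin{theorem}\label{T1}
Let $X$ be a normal symmetry of order $k$. Let $\vartheta_1,\dots,\vartheta_\ell$ be the reductions of $X$-invariant conservation laws with cosymmetries $\psi_1,\dots,\psi_\ell$.
\begin{enumerate}
\item[(i)] The rank of $d\vartheta_1,\dots,d\vartheta_\ell$ at a point of $\EX$ equals the dimension of the span of $\psi_1,\dots,\psi_\ell$ on the solution through that point. In particular, $\vartheta_\nu$ is trivial if and only if $\psi_\nu|_{\EX}=0$.
\item[(ii)] If the symbol of $X$ has order at most $k-2$, and the $\psi_\nu$ are nonzero and have pairwise distinct orders at most $k-2$, then $\vartheta_1,\dots,\vartheta_\ell$ are functionally independent on an open dense subset of $\EX$.
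\end{enumerate}
\end{theorem}

\begin{remark}
That $\psi_\nu|_{\EX}=0$ implies triviality was noted in~\cite{DC1}. The bound $k-2$ is sharp. For the KdV equation and its symmetry of order $k=5$, cosymmetries of orders $-1$ and $4$ give constants $C_0$ and $C_0^2/2$~\cite[Section 3.1]{DC1}. Nor can distinct orders be replaced by linear independence. For $u_t=u_3$ and $\varphi=u_3$, the cosymmetries $1,x,x^2,u$ give four constants, whereas $N=3$.
\end{remark}

\subsection{Constants of invariant motion without conservation laws}

Let symmetries $Y_\nu=E_{\varphi_\nu}$, $\nu=0,\dots,\ell$, commute with $X$. Suppose that on an open subset of $\EX$ the fields $Y_1,\dots,Y_\ell$ are pointwise independent and
\begin{equation}\label{rel}
Y_0=c_1Y_1+\dots+c_\ell Y_\ell .
\end{equation}
Any $N+1$ symmetries commuting with $X$ contain such a subfamily.

Freeze the values of the $c_\nu$ at one point. By Lemma~\ref{L1}, relation~\eqref{rel} holds with these values along the solution through that point, so the $c_\nu$ are constant on it. This step is classical, and is also used in~\cite{DC4}. By the same lemma, $M=l_{\varphi_0}-\sum c_\nu l_{\varphi_\nu}$ acts on $V_\lambda$. The matrices $W(x,t,\lambda)$ represent this one operator in different bases, so they have the same characteristic polynomial. We arrive at the following.

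\begin{theorem}\label{T2}
For any system~\eqref{evo}, any normal symmetry $X$ and any relation~\eqref{rel}, the functions $c_\nu$ and all coefficients of the polynomial $\det(\mu I-W(\lambda))$ in $\lambda,\mu$ are constants of $X$-invariant motion.
\end{theorem}

These constants are computed by differentiation and rational operations only.

\begin{example}
Take the Burgers equation $u_t=uu_x+u_{xx}$ with $\varphi=uu_x+u_{xx}$. Its symmetry $\varphi_0=D(u_{xx}+\frac32uu_x+\frac14u^3)$ equals $cu_x$ on $\EX$, where $c=\frac12u_x+\frac14u^2$. Then $L=D\circ(D+u)$, $M=D\circ(D^2+\frac32uD+2c)$, and
\[
W=\begin{pmatrix}\frac12u(\lambda+u_x)&\lambda+\frac12u_x\\[1ex] \lambda^2-\frac12u^2u_x&-\frac12u(\lambda+u_x)\end{pmatrix},\qquad
\det(\mu I-W)=\mu^2-\lambda^2(\lambda+c).
\]
The spectral curve is singular, so singular curves must be allowed in what follows.
\end{example}

\subsection{Semilinear systems}

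From now on the system has the form
\begin{equation}\label{semi}
u_t=a\,u_n+F(u,\dots,u_{n-1}),\qquad n\geqslant2,\qquad a=\diag(a_1,\dots,a_m),
\end{equation}
with distinct nonzero constants $a_i$. All symmetries are \emph{autonomous}, i.e., independent of $t$ and $x$. Repeated indices are not summed. Put
\[
\rho_i=\frac1{na_i}\,\frac{\partial F^i}{\partial u^i_{n-1}},
\]
and call~\eqref{semi} \emph{normalized} if all $\rho_i$ are constant.

We use formal series in $D^{-1}$ whose coefficients are autonomous differential functions. As in~\cite{MSY}, there are $T=I+\sum_{j\geqslant1}T_jD^{-j}$ with off-diagonal $T_j$, and $B=\diag(B_1,\dots,B_m)$, such that
\begin{equation}\label{T}
T^{-1}(D_t-l_f)T=D_t-B,\qquad B_i=a_iD^n+na_i\rho_iD^{n-1}+\dots
\end{equation}
Indeed, the coefficient of $D^{n-j}$ in $l_fT-D_t(T)=TB$ expresses $[a,T_j]$, minus the corresponding coefficient of $B$, through earlier coefficients. This determines both, since the $a_i$ are distinct.

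For a symmetry $X=E_\varphi$ of order $k\geqslant1$, put $K=T^{-1}l_\varphi T$ and $Z=T^{-1}X(l_f)T$. By~\eqref{ids},
\begin{equation}\label{K}
D_t(K_{ij})-B_iK_{ij}+K_{ij}B_j=Z_{ij}.
\end{equation}
Here $Z$ has order at most $n-1$, and the coefficient of $D^{n-1}$ in $Z_{ii}$ is $na_iX(\rho_i)$.

If $i\neq j$ and $K_{ij}\neq0$, the left side of~\eqref{K} has order $n+\operatorname{ord}K_{ij}$. Hence $K_{ij}$ has negative order. On an $X$-invariant solution $Z=0$, and the same argument gives $K_{ij}=0$. For $i=j$, the coefficient of $D^{k+n-1}$ in~\eqref{K} gives $D\sigma_i=0$, where $\sigma_i$ is the coefficient of $D^k$ in $K_{ii}$. So the symbol of $X$ is the constant matrix $\sigma=\diag(\sigma_1,\dots,\sigma_m)$.

Suppose also that $k\geqslant n$ and $\sigma$ is invertible. Write
\begin{equation}\label{R}
R_i=(K_{ii}/\sigma_i)^{1/k}=D+r_i+O(D^{-1}),\qquad B_i=\sum_{j\leqslant n}\alpha_{ij}R_i^{\,j},
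\end{equation}
with differential functions $r_i,\alpha_{ij}$. The map $\delta=D_t-[B_i,\,\cdot\,]$ is a derivation, and $\delta(\sigma_iR_i^k)=Z_{ii}$. Therefore
\[
\operatorname{ord}\delta(R_i)=\operatorname{ord}Z_{ii}-k+1\leqslant0 .
\]
It follows that $[B_i,R_i]=D_t(R_i)-\delta(R_i)$ has order at most $0$. On the other hand, the order of $[B_i,R_i]=\sum_j[\alpha_{ij},R_i]R_i^{\,j}$ is the largest $j$ with $D\alpha_{ij}\neq0$. So $\alpha_{ij}$ is constant for $j\geqslant1$.

Comparing the coefficients of $D^{n-1}$ in $B_i$ gives $r_i=\rho_i+\kappa_i$, with the constant $\kappa_i=-\alpha_{i,n-1}/(na_i)$. If $\rho_i$ is constant, then both $D_t(R_i)$ and $\delta(R_i)$ have negative order, and $\alpha_{i0}$ is constant as well. In summary:

\begin{lemma}\label{L2}
Every symmetry of~\eqref{semi} of positive order has a constant diagonal symbol. If $X$ has order $k\geqslant n$ and invertible symbol, then $K$ is diagonal on $X$-invariant solutions, and $r_i-\rho_i$ and $\alpha_{i1},\dots,\alpha_{in}$ are constants. For a normalized system, $r_i$ and $\alpha_{i0}$ are constants too.
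\end{lemma}

We put $\omega_i(z)=\sum_{j=1}^n\alpha_{ij}z^j$.

\begin{definition}
A symmetry of order $s\geqslant1$ with symbol $b=\diag(b_1,\dots,b_m)$ is \emph{nonresonant} with $X$ if the $N$ numbers $b_i\zeta^s$, where $\sigma_i\zeta^k=1$, are pairwise distinct. Equivalently, $\gcd(k,s)=1$ and the numbers $b_i^k/\sigma_i^s$ are nonzero and pairwise distinct.
\end{definition}

\subsection{The Baker--Akhiezer function of an invariant solution}\label{BA}

We make the following assumption.

\begin{itemize}
\item[(H)] The symmetry $X$ of~\eqref{semi} has order $k\geqslant n$ and invertible symbol. There are $N+1$ symmetries of pairwise distinct orders that commute with $X$ and are nonresonant with it.
\end{itemize}

Fix any invariant solution near the origin. The $N+1$ columns $[\varphi_\nu](0,0)$ of these symmetries are linearly dependent, so Lemma~\ref{L1} applies to a nontrivial linear combination $Y$. Its order $s$ and, up to a nonzero factor, its symbol $b$ are those of its highest term. Thus $Y$ is nonresonant with $X$. Let $M$ and $W$ correspond to $Y$.

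\medskip\noindent\emph{The curve at infinity.} Put $\lambda=\epsilon^{-k}$ and use the coordinates $\epsilon^jD^j\chi$, $0\leqslant j<k$, on $V_\lambda$. For all $j\geqslant0$,
\[
\epsilon^{j+k}D^{j+k}\chi=\sigma^{-1}\epsilon^jD^j\chi+\dots,\qquad
\epsilon^{j+s}D^jM\chi=b\,\epsilon^{j+s}D^{j+s}\chi+\dots,
\]
where the dots stand for terms $\epsilon^pD^p\chi$ of lower order with coefficients divisible by $\epsilon$. Hence the matrix of $\epsilon^sM$ is polynomial in $\epsilon$ and holomorphic in $x,t$. At $\epsilon=0$ it has the eigenvectors $(e_i,\zeta e_i,\dots,\zeta^{k-1}e_i)$, where $\sigma_i\zeta^k=1$ and $e_i$ is the standard basis of $\mathbb{C}^m$. The eigenvalues $b_i\zeta^s$ are simple by nonresonance.

By the implicit function theorem, the eigenvalues, and the eigenvectors normalized by $\chi^i=1$, are holomorphic in $(x,t,\epsilon)$ near zero. Multiplying $\epsilon$ by a primitive $k$-th root of unity leaves $W$ unchanged and cyclically permutes the $k$ branches with a given $i$. With $z=\zeta/\epsilon$, these merge into one branch
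\begin{equation}\label{inf}
\lambda=\sigma_iz^k,\qquad \mu=b_iz^s(1+O(z^{-1})),\qquad D^j\chi=z^j(e_i+O(z^{-1})).
\end{equation}
All these expansions converge uniformly for small $x,t$.

So the curve $\det(\mu I-W(\lambda))=0$ has no multiple components. Let $\Gamma$ be the compact Riemann surface, possibly disconnected, that normalizes it. Over $\lambda=\infty$ it has $m$ points $P_1,\dots,P_m$, with local parameters $1/z$. Every connected component contains at least one of them. Put $\Gamma_0=\Gamma\setminus\{P_1,\dots,P_m\}$.

Let $v(P)$ be the eigenvector of $W(0,0,\lambda)$ at $P\in\Gamma$, normalized so that its first $m$ entries sum to $1$. Let $w(P)$ be the left eigenvector with $wv=1$. Both are meromorphic on $\Gamma$. By~\eqref{inf}, the entry $v^{i,j}$ corresponding to $D^j\chi^i$ satisfies
\begin{equation}\label{v}
v^{i,j}=z^j(\delta_{ii'}+O(z^{-1}))\quad\text{at }P_{i'} .
\end{equation}
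Write $\Tr$ for the sum over a fibre of $\lambda\colon\Gamma\to\mathbb{P}^1$. Left and right eigenvectors form dual bases, so $\Tr(vw)=I$, and $\Tr(Gw)\,v=G$ for any scalar function $G$.

\medskip\noindent\emph{The common eigenfunction.} Define
\begin{equation}\label{Psi}
\Psi(x,t,P)=\Phi(x,t,\lambda(P))\,v(P),\qquad\text{so that}\qquad \Phi=\Tr(\Psi w).
\end{equation}
Choose an effective divisor $\Delta$ on $\Gamma_0$ that bounds the poles of $v$ there. Enlarge it so that its degree is at least $2\gamma$ on each component of genus $\gamma$. Since $\Phi$ is entire in $\lambda$, the poles of $\Psi$ on $\Gamma_0$ are bounded by $\Delta$ for all small $x,t$.

Near $P_i$, the column $[\Psi]$ is a nonzero multiple of the eigenvector~\eqref{inf}. Hence $\Psi^i\neq0$, and
\[
p=\partial_x\log\Psi^i=z+O(1),\qquad q=\partial_t\log\Psi^i=(A\Psi)^i/\Psi^i
\]
are convergent Laurent series in $1/z$.

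To compute them, consider the products of $\Psi^i$ with formal Laurent series in $1/z$. On these, $D$ acts invertibly and raises the degree in $z$ by one, so series in $D^{-1}$ act as well. Let $\widetilde\Psi$ be the $i$-th component of $T^{-1}\Psi$. Then $\widetilde\Psi=\Psi^i(1+O(z^{-1}))$. By~\eqref{T} and the diagonality of $K$ on the solution,
\[
\partial_t\widetilde\Psi=B_i\widetilde\Psi,\qquad R_i^k\widetilde\Psi=z^k\widetilde\Psi .
\]
For $\tau^k=1$, $\tau\neq1$, the operator $R_i-\tau z$ has leading term $(1-\tau)z$ and is injective. Factoring $R_i^k-z^k$ therefore gives $R_i\widetilde\Psi=z\widetilde\Psi$. Now~\eqref{R} yields
\[
p=z-r_i+O(z^{-1}),\qquad q=\omega_i(z)+\alpha_{i0}+O(z^{-1}).
\]
Integrating the closed form $p\,dx+q\,dt$ from the origin, we find
\begin{equation}\label{asym}
\Psi=g_i\,e^{zx+\omega_i(z)t}\,(e_i+O(z^{-1}))\quad\text{at }P_i,\qquad
g_i=\exp\int_{(0,0)}^{(x,t)}(-r_i\,dx+\alpha_{i0}\,dt).
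\end{equation}

Let $\mathcal{B}(x,t)$ be the space of meromorphic functions $G$ on $\Gamma_0$ with poles bounded by $\Delta$, such that $Ge^{-zx-\omega_i(z)t}$ is holomorphic at each $P_i$. By~\eqref{Psi} and~\eqref{asym}, the function $G^j=\Psi^j/g_j$ belongs to $\mathcal{B}(x,t)$ and satisfies
\begin{equation}\label{cond}
\Tr(G^jw)\ \text{has no poles in }\mathbb{C},\qquad
\big(G^je^{-zx-\omega_i(z)t}\big)(P_i)=\delta_{ij},\quad i=1,\dots,m.
\end{equation}
These are finitely many linear conditions. Indeed, poles of the trace have bounded order and can only lie under $\Delta$ or under poles of $w$.

At $x=t=0$, the homogeneous conditions force $G=0$. To see this, note that the row $\pi=\Tr(Gw)$ is rational without finite poles, hence polynomial in $\lambda$, and that $G=\pi v$. Suppose $\pi\neq0$. Among the terms $\lambda^dv^{i,j}$ occurring in $\pi v$, choose one with the largest $kd+j$. This number determines $d$ and $j$, so by~\eqref{v} no other term contributes to the coefficient of $z^{kd+j}$ at $P_i$. That coefficient is nonzero, which contradicts $G(P_i)=0$.

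\subsection{Formula for a complete set of constants}

It remains to write down a basis of $\mathcal{B}(x,t)$. This can be done on each component of $\Gamma$ separately. Let $\gamma$ be its genus and $d\geqslant2\gamma$ the degree of $\Delta$ on it. The space in question consists of the sections of a line bundle of degree $d$. By the Riemann--Roch theorem its dimension is $d-\gamma+1$ for all $x,t$.

The linear system $|\Delta|$ has no base points. Hence, for generic $h\in\mathcal{B}(0,0)$, the divisor $(h)+\Delta$ consists of $d$ distinct points of $\Gamma_0$. No nonzero holomorphic differential vanishes at all of them, so some $\gamma$ of them form a nonspecial divisor $\Delta_h$. Following~\cite{Kr,Dub}, put
\begin{equation}\label{theta}
H_h=h(P)\,e^{x\Omega_1(P)+t\Omega_2(P)}\,
\frac{\theta(\mathcal{A}(P)+xU_1+tU_2-Z_h)}{\theta(\mathcal{A}(P)-Z_h)} .
\end{equation}
Here $\mathcal{A}$ is the Abel map, and $Z_h$ is $\mathcal{A}(\Delta_h)$ plus the vector of Riemann constants. The abelian integrals of the second kind $\Omega_1,\Omega_2$ have principal parts $z$ and $\omega_i(z)$ at the points $P_i$, zero $a$-periods, and $b$-periods $2\pi\sqrt{-1}\,U_1$ and $2\pi\sqrt{-1}\,U_2$. For $\gamma=0$, take $\theta=1$.

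By the quasi-periodicity of $\theta$, the function $H_h$ is single-valued. By Riemann's vanishing theorem, the zero divisor of the denominator is $\Delta_h$. Thus $H_h\in\mathcal{B}(x,t)$, it is entire in $x,t$, and it equals $h$ at the origin. When $h$ runs over a generic basis of $\mathcal{B}(0,0)$, the functions $H_h$ form a basis of $\mathcal{B}(x,t)$ for small $x,t$.

In this basis, \eqref{cond} is a solvable linear system with coefficients entire in $x,t$. By Section~\ref{BA}, its matrix has full column rank at the origin. Cramer's rule, applied to a nonzero maximal minor, gives $G^j$ as a quotient of determinants built from~\eqref{theta}. In particular, $G^j$ is meromorphic in $(x,t)\in\mathbb{C}^2$.

Finally, $f$ and $\varphi$ are autonomous, so $u_x$ and $u_t$ belong to $V_0$. Put $\xi_1=[u_1](0,0)$ and $\xi_2=[f](0,0)$. By~\eqref{Psi}, the $j$-th row of $\Phi$ is $g_j\Tr(G^jw)$. Evaluating it at $\lambda=0$ by residues and using~\eqref{Phi}, we obtain
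\begin{equation}\label{main}
du^j=g_j\,\eta^j,\qquad
\eta^j=\sum_{\lambda(P)=0}\operatorname*{res}_{P}\Big(G^j(x,t,P)\,w(P)\,\frac{d\lambda}{\lambda}\Big)(\xi_1\,dx+\xi_2\,dt).
\end{equation}
The data $W,\Gamma,v,w,\Delta,\xi_1,\xi_2$ are found algebraically from the values of the given characteristics and their derivatives at the initial point of $\EX$. For a normalized system, Lemma~\ref{L2} gives $g_j=e^{-r_jx+\alpha_{j0}t}$. We have proved the following.

\begin{theorem}\label{T3}
Let a symmetry $X$ of~\eqref{semi} satisfy {\rm(H)}.
\begin{enumerate}
\item[(i)] Every $X$-invariant solution defined near the origin satisfies~\eqref{main}, with $\partial_x\log g_j=-\rho_j-\kappa_j$. The forms $\eta^j$ are meromorphic on $\mathbb{C}^2$. They are obtained from the initial values $u_0,\dots,u_{k-1}$ by algebraic operations, abelian integrals, exponentials and theta functions.
\item[(ii)] If the system is normalized, then $du$ extends meromorphically to $\mathbb{C}^2$, and the solution is
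\begin{equation}\label{U}
\mathcal{U}^j(x,t;u_0,\dots,u_{k-1})=u_0^j+\int_{(0,0)}^{(x,t)}e^{-r_jx+\alpha_{j0}t}\,\eta^j .
\end{equation}
Near $x=t=0$, the $mk$ functions
\begin{equation}\label{I}
I^j_p=(\partial_x^{\,p}\,\mathcal{U}^j)(-x,-t;u_0,\dots,u_{k-1}),\qquad 1\leqslant j\leqslant m,\quad 0\leqslant p<k,
\end{equation}
form a complete set of constants of $X$-invariant motion.
\end{enumerate}
\end{theorem}

For the last assertion, note that by autonomy $I^j_p$ is the value of $u^j_p$ at the origin on the solution through the given point of $\EX$. These functions are constant on solutions. They are independent because they coincide with the coordinates $u^j_p$ at $x=t=0$.

\begin{example}
The Burgers equation has commuting symmetries of every order~\cite{Olver}, so (H) holds for each member $X$ of this hierarchy of order $k\geqslant2$. The equation is not normalized, since $\rho=u/2$, but part (i) suffices. Write $\eta=\eta_1dx+\eta_2dt$. Substituting $u_x=g\eta_1$, $u_t=g\eta_2$ and $g_x=-(u/2+\kappa)g$ into the equation, we find, for $u_x\not\equiv0$,
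\[
u=2\kappa+2\,\frac{\eta_2-\partial_x\eta_1}{\eta_1}.
\]
Formula~\eqref{I} then gives all $k$ constants of motion, without the Cole--Hopf transformation. The reduction of conservation laws gives at most one, since the equation has only one conservation law~\cite{VinKr}.
\end{example}

\section{Examples}\label{S3}

\subsection{KdV and nonlinear Schr\"odinger equations}

The KdV equation $u_t=6uu_x+u_{xxx}$ is normalized. It has commuting symmetries of all odd orders, and they preserve conservation laws whose cosymmetries have orders $-1,0,2,4,\dots$~\cite{Olver}. Let $X$ be any member of the hierarchy of order $k=2g+1\geqslant3$. Theorem~\ref{T1} gives $g+1$ independent constants with no computation; for $g=2$ they are the three found in~\cite{DC1}. Infinitely many odd orders are prime to $k$, so Theorem~\ref{T3} gives all $2g+1$ constants.

The nonlinear Schr\"odinger system
\[
u^1_t=u^1_{xx}-2(u^1)^2u^2,\qquad u^2_t=-u^2_{xx}+2u^1(u^2)^2
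\]
is normalized too. It has commuting symmetries of every order $s\geqslant1$, with symbols $\diag(1,(-1)^{s+1})$~\cite{AKNS}. Orders $k$ and $s$ are nonresonant exactly when $\gcd(k,s)=1$ and $k+s$ is odd. This holds for all $s\equiv k+1 \pmod{2k}$, so Theorem~\ref{T3} applies for every $k\geqslant2$.

In both cases the finite-gap solutions are classical~\cite{Nov,Dub}. Here they follow from the orders and symbols of the symmetries alone.

\subsection{An obstruction to higher symmetries}

For travelling waves one has $\varphi=f-cu_x$ and $k=n$. Every autonomous symmetry commutes with this $X$. Theorem~\ref{T3} therefore has the following consequence. \emph{If a normalized system~\eqref{semi} has one travelling wave whose derivative does not extend meromorphically to $\mathbb{C}$, then its autonomous symmetries that are nonresonant with $f$ have at most $mn$ distinct orders.} This is a rigorous and quantitative form, for these reductions, of the test proposed in~\cite{ARS}, with symmetries in place of inverse scattering.

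For instance, consider a reaction--diffusion system
\[
u_t=a\,u_{xx}+F(u)
\]
with any number $m$ of components, where $F$ is a homogeneous polynomial map of degree $d\geqslant4$. Suppose that $a^{-1}F(e)$ is a nonzero multiple of some vector $e\neq0$. Put $\beta=2/(d-1)$ and rescale $e$ so that $a^{-1}F(e)=-\beta(\beta+1)e$. Then $u=x^{-\beta}e$ is a stationary solution, and it is branched because $0<\beta<1$. Hence nonresonant autonomous symmetries occur in at most $2m$ orders.

\subsection{The role of the normalization}

The Schwarzian KdV equation $y_t=y_{xxx}-\frac32y_{xx}^2/y_x$ has commuting symmetries of all odd orders~\cite{Weiss}. The substitution $y=u^2$ turns it into
\[
u_t=u_{xxx}-\frac{3u_{xx}^2}{2u_x}-\frac{3u_x^3}{2u^2},
\]
for which $\rho=-u_{xx}/u_x$. Assumption (H) holds for $\varphi=f$. Yet the stationary solution $u=x^{1/2}$ has a branched derivative. So the normalization cannot be dropped from part (ii) of Theorem~\ref{T3}.

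\section{Discussion}\label{S4}

Theorem~\ref{T1} sharpens the theorem of~\cite{DC1} for normal symmetries, by deciding when its constants are nontrivial and independent. Theorem~\ref{T2} produces constants from symmetries alone, for arbitrary evolution systems. Theorem~\ref{T3} gives the complete set~\eqref{I}. It requires no genericity of the initial data, since singular and reducible spectral curves are accounted for by conditions~\eqref{cond}.

Theorem~\ref{T3} asks for more symmetries than~\cite{DC1} does, and it is limited to autonomous semilinear systems. For systems that are not normalized, it determines each $du^j$ only up to the factor $g_j$. This factor can sometimes be eliminated, as for the Burgers equation, but we have no general method for doing so. Resonant symmetries, which may lead to commuting operators of higher rank, and non-autonomous reductions of Painlev\'e type are not treated here.

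\end{document}
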